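\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cpol}{C_{\mathrm{Pol}}}

\title{Viscosity solutions of path-dependent equations\\
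in infinite dimension without optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cosso, Federico, Gozzi, Rosestolato, and Touzi characterized the viscosity
subsolutions of a semilinear path-dependent PDE on a Hilbert space by a
submartingale property, and deduced comparison, existence, and uniqueness.
Their proof, like its finite-dimensional predecessors, takes its contact
points from the theory of optimal stopping. We prove the same results, under
the same assumptions, without that theory. The contact point is an ordinary
maximum point on a compact set of paths, found after subtracting one explicit
martingale.

\medskip
\noindent\emph{MSC:} 35D40, 35R15, 60H15, 60H30.

\noindent\emph{Keywords:} viscosity solutions, path-dependent partial
differential equations, martingale characterization, tightness.
\end{abstract}

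\section{Introduction}

Let $H$ be a real separable Hilbert space, let $T>0$, and let $A$ generate a
strongly continuous semigroup on $H$. We consider, for $t\in[0,T)$ and
$\bx\in C([0,T];H)$, the path-dependent partial differential equation (PPDE)
formally written as
\begin{equation}\label{intro}
-\partial_tu-\langle A\bx_t+b(t,\bx),\partial_{\bx}u\rangle
-\frac12\operatorname{Tr}\big[\sigma\sigma^*(t,\bx)\,\partial^2_{\bx\bx}u\big]
-F(t,\bx,u)=0 .
\end{equation}
The unknown and the coefficients depend on the path $\bx$ up to time $t$, and
the derivatives are those of Dupire's functional calculus.

Ekren, Keller, Touzi, and Zhang \cite{EKTZ} defined viscosity solutions of
PPDEs through test functions that are tangent \emph{in mean}, at all stopping
times, along an underlying diffusion. For the path-dependent heat equation in
finite dimension, Ren, Touzi, and Zhang \cite{RTZsurvey,RTZ} showed that the
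subsolutions in this sense are exactly the submartingales. The main theorem of
Cosso, Federico, Gozzi, Rosestolato, and Touzi \cite{CFGRT} is the corresponding
characterization for \eqref{intro}, from which they derive well-posedness.

The difficult step in these works is to find, when the submartingale inequality
fails, a point at which a suitable test function is tangent in mean. In
\cite{RTZsurvey,RTZ} this is a point where a Snell envelope meets its obstacle.
In \cite{CFGRT} the state is lifted to a Markov process on path space, and the
existence theorem for optimal stopping times \cite[Cor.~2.9]{PS} is applied to
the lift. Ren and Rosestolato \cite{RR}, who work in finite dimension with a
modified definition, optimize instead over a compact set of laws of randomized
stopping times, and then use a dynamic programming principle.

Our purpose is to show that, for \eqref{intro}, no stopping problem has to be
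solved. Suppose that a functional $\phi$ violates the submartingale inequality
between times $t$ and $s$. Take a compact set $\Kc$ of paths carrying most of
the law of the state process. Consider the payoff equal to $\phi(s,\bz)$ if
$\bz\in\Kc$, and to $\max_r\phi(r,\bz)$ otherwise. Its conditional expectation
$h$ dominates $\phi$ at time $s$, and also at every history that has no
continuation in $\Kc$. Hence $\phi-h$ attains a positive global maximum before
time $s$. Since $h$ is a martingale, it disappears on taking expectations, and
the maximum point is the contact point we need. This is Lemma~\ref{contact}.
Apart from the Markov and Feller properties of the state process, its proof
uses only tightness of one probability measure, monotone convergence, and
optional sampling.

In this way we recover the following results of \cite{CFGRT}, with their
original hypotheses.
\begin{enumerate}[(a)]
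\item The martingale characterization of sub- and supersolutions
(Theorem~\ref{main}; \cite[Th.~4.10]{CFGRT}).
\item The comparison principle (Corollary~\ref{comparison};
\cite[Cor.~4.14]{CFGRT}).
\item The equivalence of viscosity and mild solutions (Corollary~\ref{mild};
\cite[Cor.~4.17]{CFGRT}).
\item Existence and uniqueness among continuous functions of polynomial growth
(Theorem~\ref{exun}; \cite[Th.~4.19]{CFGRT}).
\end{enumerate}
No result of \cite{CFGRT} is used. Beyond textbook probability, we quote only
the well-posedness of the state equation \cite{R}, on which the definition of
viscosity solution already rests.

The contribution of this note is the proof of Lemma~\ref{contact}, which to our
knowledge is new. Two older ideas lie behind it. One is the classical use of
barriers, or Lyapunov functions, to make up for a lack of compactness (see,
e.g., \cite{Kh}). The other is maximization over compact sets of paths, familiar
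for first order path-dependent equations \cite{L,G}; there, in contrast with our
case, the trajectories remain in such sets. The deduction of (a) from the
contact point follows \cite{RTZ,CFGRT}. For (b)--(d) we shorten the arguments of
\cite{CFGRT} by using a single weighted-norm estimate in the manner of Bielecki
\cite{Bie}.

Section~\ref{S:notation} fixes the notation, and Section~\ref{S:sde} collects
the standard facts on the state equation. Section~\ref{S:ppde} contains the
definition of viscosity solution and the proofs of (a)--(d). For completeness,
the Appendix verifies the Markov and Feller properties.

\section{Notation}\label{S:notation}

We write $\W\coloneqq C([0,T];H)$, a separable Banach space under the supremum
norm $|\cdot|_\infty$, and we equip $\Lambda\coloneqq[0,T]\times\W$ with the
pseudometric
\[
\mathbf d_\infty\big((t,\bx),(t',\bx')\big)\coloneqq
|t-t'|+|\bx_{\cdot\wedge t}-\bx'_{\cdot\wedge t'}|_\infty
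\]
and with its Borel $\sigma$-algebra. A function $v$ on $\Lambda$ is
\emph{non-anticipative} if $v(t,\bx)=v(t,\bx_{\cdot\wedge t})$ for all
$(t,\bx)$. The map $(t,\bx)\mapsto(t,\bx_{\cdot\wedge t})$ is continuous for the
product topology. Therefore $v$ is $\mathbf d_\infty$-continuous if and only if
it is non-anticipative and continuous for the product topology.

For $p\ge0$ and a Banach space $E$, let $C_p(\Lambda;E)$ be the Banach space of
$\mathbf d_\infty$-continuous maps $v\colon\Lambda\to E$ with finite norm
$\sup_\Lambda|v(t,\bx)|_E/(1+|\bx|_\infty^p)$. These spaces increase with $p$,
and their union is $\cpol(\Lambda;E)$. We omit $E$ when $E=\R$, and define
$C_p(\W)$ and $\cpol(\W)$ in the same way. By dominated convergence, the
operator
\[
If(t,\bx)\coloneqq\int_0^tf(r,\bx)\,dr
\]
maps $C_p(\Lambda)$ into itself.

We fix a filtered probability space $(\Omega,\Fc,(\Fc_t)_{t\ge0},\mathbb P)$
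with the usual conditions. The set of $[0,T]$-valued stopping times is denoted
by $\Tc$. For $q\ge1$, $\Hc^q$ is the space of continuous adapted $H$-valued
processes $Z$ with finite norm $(\E|Z|_\infty^q)^{1/q}$.

\section{Preliminaries on the path-dependent state equation}\label{S:sde}

Let $W$ be a cylindrical $(\Fc_t)$-Wiener process on a real separable Hilbert
space $K$. By $L(K;H)$ and $L_2(K;H)$ we denote the bounded and the
Hilbert--Schmidt operators. The following hypothesis, which is that of
\cite{CFGRT}, is in force throughout.

\begin{Assumption}\label{A:sde}
There are $M>0$ and $\gamma\in[0,1/2)$ such that the following hold for all
$t\in[0,T]$, $s\in(0,T]$, and $\bx,\bx'\in\W$.
\begin{enumerate}[(i)]
\item $A$ generates a strongly continuous semigroup $(e^{rA})_{r\ge0}$ on $H$.
\item $b\colon\Lambda\to H$ is measurable, and
\[
|b(t,\bx)|\le M(1+|\bx|_\infty),\qquad
|b(t,\bx)-b(t,\bx')|\le M|\bx-\bx'|_\infty .
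\]
\item $\sigma$ maps $\Lambda$ into $L(K;H)$, $\sigma(\cdot,\cdot)k$ is
measurable for each $k\in K$, and
\begin{align*}
|e^{sA}\sigma(t,\bx)|_{L_2(K;H)}&\le Ms^{-\gamma}(1+|\bx|_\infty),\\
|e^{sA}(\sigma(t,\bx)-\sigma(t,\bx'))|_{L_2(K;H)}
&\le Ms^{-\gamma}|\bx-\bx'|_\infty .
\end{align*}
\end{enumerate}
\end{Assumption}

The state equation with initial time $t$ and initial history $Z$ is, in mild
form,
\begin{equation}\label{sde}
X_s=\begin{dcases}
Z_s,&s\in[0,t],\\
e^{(s-t)A}Z_t+\int_t^se^{(s-r)A}b(r,X)\,dr
+\int_t^se^{(s-r)A}\sigma(r,X)\,dW_r,&s\in[t,T].
\end{dcases}
\end{equation}
It is solved by the contraction principle in \cite[Ths.~3.6 and 3.14]{R}, with
the following outcome.

\begin{Theorem}\label{T:sde}
Let $q>2/(1-2\gamma)$. For every $(t,Z)\in[0,T]\times\Hc^q$, equation
\eqref{sde} has a unique solution $X^{t,Z}\in\Hc^q$, which is the limit of the
Picard iterates. The map $(t,Z)\mapsto X^{t,Z}\in\Hc^q$ is continuous, and it is
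Lipschitz in $Z$ uniformly in $t$.
\end{Theorem}

In particular, for $(t,\bx)\in\Lambda$, the process $X^{t,\bx}$ agrees with
$\bx$ on $[0,t]$ and depends on $\bx$ only through $\bx_{\cdot\wedge t}$.
Taking $q\ge p$, we also obtain for each $p\ge0$ a constant $N_p$ such that
\begin{equation}\label{moments}
\E\big[1+|X^{t,\bx}|_\infty^p\big]\le N_p(1+|\bx|_\infty^p),
\qquad(t,\bx)\in\Lambda .
\end{equation}
This bound gives all the integrability needed below. For a Borel function
$g\colon\W\to\R$ of polynomial growth, we define the non-anticipative function
\[
Pg(t,\bx)\coloneqq\E\big[g(X^{t,\bx})\big],\qquad(t,\bx)\in\Lambda .
\]
The next statement expresses the Feller property and the Markov property at
deterministic times. Its routine proof is given in the Appendix.

\begin{Proposition}\label{markov}
If $g\in C_p(\W)$, then $Pg\in C_p(\Lambda)$ and
\begin{equation}\label{E:markov}
Pg(s,X^{t,\bx})=\E\big[g(X^{t,\bx})\,\big|\,\Fc_s\big],
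\qquad(t,\bx)\in\Lambda,\ s\in[t,T].
\end{equation}
Thus $(Pg(s,X^{t,\bx}))_{s\in[t,T]}$ is a continuous martingale starting from
$Pg(t,\bx)$.
\end{Proposition}

\section{Viscosity solutions of the path-dependent PDE}\label{S:ppde}

\subsection{Definition: test functions tangent in mean}

All definitions and hypotheses in this subsection are those of \cite{CFGRT}.

\begin{Definition}
A function $\varphi\in\cpol(\Lambda)$ belongs to $C^{1,2}_X(\Lambda)$ if there
are $\alpha\in\cpol(\Lambda)$ and $\beta\in\cpol(\Lambda;K)$ such that, for each
$(t,\bx)\in\Lambda$,
\begin{equation}\label{ito}
d\varphi(s,X^{t,\bx})=\alpha(s,X^{t,\bx})\,ds
+\langle\beta(s,X^{t,\bx}),dW_s\rangle_K\qquad\text{on }[t,T].
\end{equation}
Uniqueness of the semimartingale decomposition determines $\alpha$, and we set
$\Lc\varphi\coloneqq\alpha$.
\end{Definition}

With this notation, \eqref{intro} is understood as
\begin{equation}\label{ppde}
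-\Lc u(t,\bx)-F(t,\bx,u(t,\bx))=0,\qquad(t,\bx)\in\Lambda,\ t<T .
\end{equation}
For $u\in\cpol(\Lambda)$ and $t<T$, let $\underline{\mathcal A}u(t,\bx)$ be the
set of $\varphi\in C^{1,2}_X(\Lambda)$ for which there is $\theta\in\Tc$,
$\theta>t$, with
\begin{equation}\label{tangent}
(\varphi-u)(t,\bx)\le\E\big[(\varphi-u)(\tau\wedge\theta,X^{t,\bx})\big]
\qquad\text{for all }\tau\in\Tc,\ \tau\ge t .
\end{equation}
Reversing the inequality defines $\overline{\mathcal A}u(t,\bx)$.

\begin{Definition}
A function $u\in\cpol(\Lambda)$ is a \textbf{viscosity subsolution} (resp.\
\textbf{supersolution}) of \eqref{ppde} if
\[
-\Lc\varphi(t,\bx)-F(t,\bx,u(t,\bx))\le0\qquad(\text{resp.\ }\ge0)
\]
whenever $t<T$, $\bx\in\W$, and $\varphi\in\underline{\mathcal A}u(t,\bx)$
(resp.\ $\varphi\in\overline{\mathcal A}u(t,\bx)$). It is a \textbf{viscosity
solution} if it has both properties.
\end{Definition}

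\begin{Assumption}\label{A:F}\leavevmode
\begin{enumerate}[(i)]
\item $F\colon\Lambda\times\R\to\R$ is continuous and, for some $L>0$ and
$p\ge0$,
\begin{equation}\label{growth}
|F(t,\bx,y)|\le L(1+|\bx|_\infty^p+|y|),\qquad(t,\bx)\in\Lambda,\ y\in\R .
\end{equation}
\item For some $\hat L>0$,
\[
|F(t,\bx,y)-F(t,\bx,y')|\le\hat L|y-y'|,\qquad(t,\bx)\in\Lambda,\ y,y'\in\R .
\]
\end{enumerate}
\end{Assumption}

We abbreviate $F_u(t,\bx)\coloneqq F(t,\bx,u(t,\bx))$. Under
Assumption~\ref{A:F}(i), the map $u\mapsto F_u$ preserves $\cpol(\Lambda)$, and
it preserves $C_p(\Lambda)$ for $p$ as in \eqref{growth}.

\subsection{Martingale characterization}

\begin{Theorem}\label{main}
Let Assumptions \ref{A:sde} and \ref{A:F}(i) hold. For $u\in\cpol(\Lambda)$,
the following are equivalent.
\begin{enumerate}[(i)]
\item For all $(t,\bx)\in\Lambda$ and $s\in[t,T]$,
\[
u(t,\bx)\le\E\Big[u(s,X^{t,\bx})+\int_t^sF_u(r,X^{t,\bx})\,dr\Big]
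\qquad(\text{resp.\ }\ge).
\]
\item For all $(t,\bx)\in\Lambda$, the process
$u(s,X^{t,\bx})+\int_t^sF_u(r,X^{t,\bx})\,dr$, $s\in[t,T]$, is an
$(\Fc_s)$-submartingale (resp.\ supermartingale).
\item $u$ is a viscosity subsolution (resp.\ supersolution) of \eqref{ppde}.
\end{enumerate}
\end{Theorem}

The implication (iii)$\Rightarrow$(i) rests on the following lemma.

\begin{Lemma}[Contact point]\label{contact}
Let $\phi\in\cpol(\Lambda)$, and suppose that
$\phi(t,\bx)>\E[\phi(s,X^{t,\bx})]$ for some $(t,\bx)\in\Lambda$ and
$s\in[t,T]$. Then there is $(a,\by)\in\Lambda$ with $a<s$ such that
\[
\E\big[\phi(\tau\wedge s,X^{a,\by})\big]\le\phi(a,\by)
\qquad\text{for all }\tau\in\Tc,\ \tau\ge a .
\]
\end{Lemma}

\begin{proof}
\emph{Step I: the barrier.} The function
$\rho(\bz)\coloneqq\max_{r\in[0,T]}\phi(r,\bz)-\phi(s,\bz)$ is nonnegative and
belongs to $\cpol(\W)$. Every Borel probability measure on a complete separable
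metric space is tight \cite[Th.~1.3]{Bil}. Since $\rho(X^{t,\bx})$ is
integrable, we can therefore choose a compact set $\Kc\subset\W$, containing
$\bx$, so large that
\[
h\coloneqq P\big[\phi(s,\cdot)+\rho\,\mathbf 1_{\W\setminus\Kc}\big]
\qquad\text{satisfies}\qquad h(t,\bx)<\phi(t,\bx).
\]
As $\Kc$ is closed, $h$ is the increasing limit of the functions $Pg_n$, where
\[
g_n\coloneqq\phi(s,\cdot)+\rho\,\min\{1,n\operatorname{dist}(\cdot,\Kc)\}
\in\cpol(\W).
\]
By Proposition~\ref{markov}, each $Pg_n$ is continuous and is a continuous
martingale along the state process. Hence $h$ is lower semicontinuous and, by
optional sampling and monotone convergence,
\begin{equation}\label{harmonic}
\E\big[h(\tau,X^{r,\bz})\big]=h(r,\bz),
\qquad(r,\bz)\in\Lambda,\ \tau\in\Tc,\ \tau\ge r .
\end{equation}

\emph{Step II: the maximum.} On the compact set $[0,s]\times\Kc$, the upper
semicontinuous function $\phi-h$ attains its maximum $c$ at some point
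$(a,\by)$. We have $c\ge(\phi-h)(t,\bx)>0$. Moreover $a<s$, because
$h(s,\bz)\ge\E[\phi(s,X^{s,\bz})]=\phi(s,\bz)$ for all $\bz$. We claim that
\begin{equation}\label{global}
\phi(r,\bz)\le h(r,\bz)+c\qquad\text{for all }(r,\bz)\in[0,s]\times\W .
\end{equation}
If $\bz$ agrees on $[0,r]$ with some path in $\Kc$, this holds because $\phi-h$
is non-anticipative. If it does not, then $X^{r,\bz}\notin\Kc$ almost surely,
and so
\[
h(r,\bz)=\E\Big[\max_{r'\in[0,T]}\phi(r',X^{r,\bz})\Big]
\ge\E\big[\phi(r,X^{r,\bz})\big]=\phi(r,\bz).
\]
This proves \eqref{global}. For $\tau\in\Tc$ with $\tau\ge a$, \eqref{global}
and \eqref{harmonic} now give
\[
\E\big[\phi(\tau\wedge s,X^{a,\by})\big]
\le\E\big[h(\tau\wedge s,X^{a,\by})\big]+c=h(a,\by)+c=\phi(a,\by).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Replacing $u$ by $-u$ and $F(t,\bx,y)$ by $-F(t,\bx,-y)$ exchanges the two
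versions of the statement, so we treat subsolutions only. Put
$\phi\coloneqq u+IF_u\in\cpol(\Lambda)$. The process in (ii) differs from
$\phi(s,X^{t,\bx})$ by the constant $IF_u(t,\bx)$, and (i) reads
\begin{equation}\label{submean}
\phi(t,\bx)\le\E\big[\phi(s,X^{t,\bx})\big],
\qquad(t,\bx)\in\Lambda,\ s\in[t,T].
\end{equation}

(i)$\Rightarrow$(ii). Let $t\le r\le s\le T$ and $g\coloneqq\phi(s,\cdot)$. By
\eqref{submean}, $Pg(r,\cdot)\ge\phi(r,\cdot)$. Hence \eqref{E:markov} yields
$\E[\phi(s,X^{t,\bx})\,|\,\Fc_r]=Pg(r,X^{t,\bx})\ge\phi(r,X^{t,\bx})$.

(ii)$\Rightarrow$(iii). Let $\varphi\in\underline{\mathcal A}u(t,\bx)$, with
$\theta$ as in \eqref{tangent}. Write $X\coloneqq X^{t,\bx}$ and
$\tau_\eps\coloneqq(t+\eps)\wedge\theta$ for $0<\eps\le T-t$. Using in turn
\eqref{ito}, \eqref{tangent}, and optional sampling in (ii), we get
\begin{align*}
\E\int_t^{\tau_\eps}\Lc\varphi(r,X)\,dr
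&=\E[\varphi(\tau_\eps,X)]-\varphi(t,\bx)\\
&\ge\E[u(\tau_\eps,X)]-u(t,\bx)\ \ge\ -\E\int_t^{\tau_\eps}F_u(r,X)\,dr .
\end{align*}
Divide by $\eps$ and let $\eps\downarrow0$. Since $\theta>t$, dominated
convergence gives $\Lc\varphi(t,\bx)\ge-F_u(t,\bx)$.

(iii)$\Rightarrow$(i). Suppose that \eqref{submean} fails for some $t,\bx,s$.
For small $\eps>0$ it then also fails for
$\phi_\eps(r,\bz)\coloneqq\phi(r,\bz)+\eps r$. Let $(a,\by)$ be the point that
Lemma~\ref{contact} provides for $\phi_\eps$, and set
\[
\varphi(r,\bz)\coloneqq-IF_u(r,\bz)-\eps r .
\]
Then $\varphi\in C^{1,2}_X(\Lambda)$, with $\Lc\varphi=-F_u-\eps$ and $\beta=0$.
Since $\varphi-u=-\phi_\eps$, the lemma says that
$\varphi\in\underline{\mathcal A}u(a,\by)$, with $\theta=s$. The subsolution
inequality at $(a,\by)$ then reads $\eps\le0$, a contradiction.
\end{proof}

\subsection{Comparison principle}

One estimate serves for both comparison and existence. For $f\in C_p(\Lambda)$,
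let
\[
Gf(t,\bx)\coloneqq\E\int_t^Tf(r,X^{t,\bx})\,dr .
\]
Then
\begin{equation}\label{green}
Gf+If=P[If(T,\cdot)],
\end{equation}
so $Gf\in C_p(\Lambda)$ by Proposition~\ref{markov}. With $\hat L$ as in
Assumption~\ref{A:F}(ii) and $\lambda\coloneqq2\hat LN_p$, we give
$C_p(\Lambda)$ the equivalent norm
\[
\|f\|_p\coloneqq\sup_{(t,\bx)\in\Lambda}
\frac{e^{\lambda t}|f(t,\bx)|}{1+|\bx|_\infty^p}.
\]
By \eqref{moments},
$|Gf(t,\bx)|\le N_p(1+|\bx|_\infty^p)\|f\|_p\int_t^Te^{-\lambda r}dr$, and
therefore
\begin{equation}\label{half}
\hat L\,\|Gf\|_p\le\tfrac12\|f\|_p .
\end{equation}

\begin{Corollary}\label{comparison}
Let Assumptions \ref{A:sde} and \ref{A:F} hold. Let $u,v\in\cpol(\Lambda)$ be a
viscosity subsolution and a viscosity supersolution of \eqref{ppde},
respectively, with $u(T,\cdot)\le v(T,\cdot)$. Then $u\le v$ on $\Lambda$.
\end{Corollary}

\begin{proof}
The function $w\coloneqq(u-v)^+$ belongs to $C_p(\Lambda)$ for some $p$, and
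$w(T,\cdot)=0$. Suppose that $w(t,\bx)>0$, and let $\tau\in\Tc$ be the first
time $s\ge t$ at which $w(s,X^{t,\bx})=0$. Along $X^{t,\bx}$, we have $u-v=w$ on
$[t,\tau]$. Theorem~\ref{main}(ii) and optional sampling thus give
\[
w(t,\bx)\le\E\int_t^\tau(F_u-F_v)(r,X^{t,\bx})\,dr\le\hat L\,Gw(t,\bx).
\]
The inequality $w\le\hat L\,Gw$ also holds where $w=0$. By \eqref{half},
$\|w\|_p\le\frac12\|w\|_p$, so $w=0$.
\end{proof}

\subsection{Mild solutions, existence and uniqueness}

A function $u\in\cpol(\Lambda)$ is a \emph{mild solution} of \eqref{ppde} if
$u=P[u(T,\cdot)]+GF_u$.

\begin{Corollary}\label{mild}
Under Assumptions \ref{A:sde} and \ref{A:F}(i), the viscosity solutions and the
mild solutions of \eqref{ppde} coincide.
\end{Corollary}

\begin{proof}
A viscosity solution is mild, by Theorem~\ref{main}(i) with $s=T$. If $u$ is
mild, then \eqref{green} gives $u+IF_u=P[u(T,\cdot)+IF_u(T,\cdot)]$. By
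Proposition~\ref{markov}, the process in Theorem~\ref{main}(ii) is then a
martingale, so $u$ is a viscosity solution.
\end{proof}

\begin{Theorem}\label{exun}
Let Assumptions \ref{A:sde} and \ref{A:F} hold, and let $\xi\in\cpol(\W)$. There
is exactly one viscosity solution $u\in\cpol(\Lambda)$ of \eqref{ppde} with
$u(T,\cdot)=\xi$. It belongs to $C_p(\Lambda)$ for every $p$ such that
$\xi\in C_p(\W)$ and \eqref{growth} holds.
\end{Theorem}

\begin{proof}
Corollary~\ref{comparison} gives uniqueness. Fix $p$ as in the statement; all
large $p$ qualify, after increasing $L$. The map $\Gamma u\coloneqq P\xi+GF_u$
sends $C_p(\Lambda)$ into itself and, by \eqref{half},
\[
\|\Gamma u-\Gamma v\|_p\le\frac1{2\hat L}\|F_u-F_v\|_p\le\frac12\|u-v\|_p .
\]
Its fixed point equals $\xi$ at time $T$ and is a mild solution. By
Corollary~\ref{mild}, it is a viscosity solution.
\end{proof}

\section*{Appendix}

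\begin{proof}[\textbf{Proof of Proposition \ref{markov}}]
We follow the usual argument for stochastic evolution equations (cf.\
\cite[Ch.~9]{DPZ}). Fix $q>\max\{p,2/(1-2\gamma)\}$. If $Y_n\to Y$ in $\Hc^q$,
then $g(Y_n)\to g(Y)$ in probability, and the sequence is uniformly integrable
because $q>p$. Thus $Y\mapsto g(Y)$ is continuous from $\Hc^q$ to $L^1(\Omega)$,
for every $g\in C_p(\W)$. Together with Theorem~\ref{T:sde} and \eqref{moments},
this shows that $Pg\in C_p(\Lambda)$.

The semigroup law and uniqueness in \eqref{sde} give
$X^{t,\bx}=X^{s,X^{t,\bx}}$ for $s\ge t$. To obtain \eqref{E:markov}, it is
therefore enough to prove that
\begin{equation}\label{freeze}
\E\big[g(X^{s,Z})\,\big|\,\Fc_s\big]=Pg(s,Z),\qquad Z\in\Hc^q.\tag{A1}
\end{equation}
For $\by\in\W$, the Picard iterates for $X^{s,\by}$, started from $\by$, depend
only on the increments of $W$ after time $s$. Hence $X^{s,\by}$ is independent
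of $\Fc_s$. If $Z_{\cdot\wedge s}$ takes finitely many values $\by^i$, on events
$B_i\in\Fc_s$, then uniqueness gives
$X^{s,Z}=\sum_i\mathbf 1_{B_i}X^{s,\by^i}$, and \eqref{freeze} follows.

By the first paragraph, applied to $g$ and to $Pg(s,\cdot)$, both sides of
\eqref{freeze} are continuous in $Z$ as maps from $\Hc^q$ to $L^1(\Omega)$. It
remains to check that processes with finitely many trajectories are dense in
$\Hc^q$. Given $Z$, let $t_k\coloneqq kT/n$, and choose finitely valued
$\Fc_{t_k}$-measurable variables $\zeta_k$ with
$\sum_{k=0}^{n-1}|\zeta_k-Z_{t_k}|_{L^q(\Omega;H)}\le1/n$. The piecewise linear
process with values $\zeta_0,\zeta_0,\zeta_1,\dots,\zeta_{n-1}$ at the times
$t_0,t_1,t_2,\dots,t_n$ is adapted and has finitely many trajectories. Its
uniform distance from $Z$ is at most
\[
\max_k|\zeta_k-Z_{t_k}|+\sup_{|r-r'|\le2T/n}|Z_r-Z_{r'}|,
\]
which tends to $0$ in $L^q(\Omega)$.
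\end{proof}

\end{document}
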